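\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,bm,enumitem,fullpage,ytableau}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\g}{\mathfrak{g}'}
\newcommand{\kk}{\mathfrak{k}'}
\newcommand{\pp}{\mathfrak{p}'}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sh}{sh}
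\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rect}{rect}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{$K$-type multiplicities in degenerate principal series \\ beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a block diagonal subgroup of $K=\OO_k$, $\GL_k$, or $\Sp_{2k}$, with any number of blocks of the same type as $K$.
Colarusso, Erickson, Frohmader, and Willenbring showed that, in a stable range, the branching multiplicities from $K$ to $M$ are sums of generalized Littlewood--Richardson coefficients.
We remove the stability hypothesis.
For all highest weights and all block sizes, the multiplicity is the number of tableaux in the stable formula which satisfy two explicit flag conditions for each block after the first.
This gives the $K$-type multiplicities in the degenerate principal series of $\GL(k,\R)$, $\GL(k,\C)$, and $\GL(k,\mathbb H)$.
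We also prove a necessary and sufficient condition for the stable formula to hold, and we find in closed form the $K$-types, and the degenerate principal series, for which it never fails.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation from real groups}

Let $G_\R$ be $\GL(k,\R)$, $\GL(k,\C)$, or $\GL(k,\mathbb H)$, and let $P_\R$ be the standard parabolic subgroup with block sizes $k_1,\dots,k_r$, where $r\ge2$.
The standard maximal compact subgroup of $G_\R$ has complexification $K=K_k$ equal to $\OO_k$, $\GL_k$, or $\Sp_{2k}$, respectively.
Its intersection with $P_\R$ has complexification
\[
M=K_{k_1}\times\cdots\times K_{k_r}.
\]
Take a finite-dimensional representation of $P_\R$ on which $M$ acts by an irreducible representation $W^{\bmu}=U^{\mu_1}\otimes\cdots\otimes U^{\mu_r}$, and induce it to $G_\R$.
By Frobenius reciprocity, the $K$-type $U^\la$ occurs in this degenerate principal series representation with multiplicity
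\[
b^\la_{\bmu}\coloneqq\dim\Hom_M(W^{\bmu},U^\la).
\]

Colarusso, Erickson, Frohmader, and Willenbring~\cite{CEFW} computed these numbers at two extremes.
When all the $k_i$ are large compared with the length of $\la$, they obtained a sum of generalized Littlewood--Richardson coefficients.
When all the $k_i$ equal $1$, they obtained a count of tableaux.
We prove one rule which contains both results and holds for all parameters.

\subsection*{Overview of results}

A \emph{shape} is a partition if $K$ is orthogonal or symplectic, and a pair $\la=(\la^+,\la^-)$ of partitions if $K=\GL_k$.
Write $\col_c$ for the length of the $c$th column.
The following table defines the \emph{height} of a shape, the \emph{even} shapes, and a constant $d$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l|c}
K&\text{height }h(\la)&\nu\text{ is even if}&d\\ \hline
\OO_k&\col_1(\la)+\col_2(\la)&\text{its rows have even length}&1\\
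\GL_k&\col_1(\la^+)+\col_1(\la^-)&\nu^+=\nu^-&1\\
\Sp_{2k}&\col_1(\la)&\text{its columns have even length}&2
\end{array}
\]
With the labeling used in~\cite{CEFW}, the irreducible rational representations of $K_k$ are indexed by $\widehat K_k=\{\la:h(\la)\le k\}$, and those of $M$ by $\widehat M=\prod_i\widehat K_{k_i}$.
Put
\begin{equation}\label{eq:stable}
s^\la_{\bmu}\coloneqq\sum_{\bnu}c^\la_{\bmu\bnu},
\end{equation}
where $\bnu$ runs over the $(r-1)$-tuples of even shapes.
Here $c^\la_{\bmu\bnu}$ is the coefficient of the Schur function of $\la$ in the product of the Schur functions of all the $\mu_i$ and $\nu_j$; for $\GL_k$ it means $c^{\la^+}_{\bmu^+\bnu^+}c^{\la^-}_{\bmu^-\bnu^-}$.
The stable rule~\cite[Thm.~1.1]{CEFW} states that $b^\la_{\bmu}=s^\la_{\bmu}$, under hypotheses which imply $h(\la)\le1+\min_ik_i$.

The number $s^\la_{\bmu}$ counts the ways to fill $\la/\mu_1$ by successive \emph{layers} $T_2,\dots,T_r$.
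The layer $T_i$ consists of a Littlewood--Richardson tableau with even content, followed by a reverse Littlewood--Richardson tableau with content $\mu_i$.
In Definition~\ref{def:levels} we attach two integers to a layer $T$.
Its inner level $\inn(T)$ is found by counting entries in at most two columns of $T$.
Its outer level $\out(T)$ is found by counting entries in the rectification of $T$.

\begin{thm}[Branching rule from $K$ to $M$]\label{intro:rule}
For all $k_1,\dots,k_r$, all $\la\in\widehat K$, and all $\bmu\in\widehat M$, the multiplicity $b^\la_{\bmu}$ is the number of fillings $(T_2,\dots,T_r)$ counted by~\eqref{eq:stable} such that
\[
\inn(T_i)\le k_1+\dots+k_{i-1}\quad\text{and}\quad\out(T_i)\le k_i\qquad(2\le i\le r).
\]
\end{thm}

In particular, $b^\la_{\bmu}\le s^\la_{\bmu}$ in all cases.
Our second result says exactly when equality holds.
For $\mu_i\in\widehat K_{k_i}$, let $\mu_i^\sharp$ be obtained from $\mu_i$ by adding $d(k_i+1-h(\mu_i))$ boxes to each column which appears in the definition of $h$.
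Sums of shapes are taken row by row.

\begin{thm}[The exact stable range]\label{intro:range}
Let $\la\in\widehat K$ and $\bmu\in\widehat M$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $b^\la_{\bmu}=s^\la_{\bmu}$ if and only if $k_i\ge\kappa_i(\la,\bmu)$ for all $i$. The thresholds $\kappa_i(\la,\bmu)$ are given by~\eqref{eq:kappa} and do not depend on $k_1,\dots,k_r$.
\item Equality holds whenever $\la$ contains none of the shapes $\mu_i^\sharp$.
\item For fixed $\bmu$, equality holds for every $\la\in\widehat K$ if and only if
$h\big(\mu_i^\sharp+\sum_{j\ne i}\mu_j\big)>k$ for all $i$.
\item For fixed $\la$, equality holds for every $\bmu\in\widehat M$ if and only if $h(\la)\le1+\min_ik_i$ or $\la$ contains no nonempty even shape.
\end{enumerate}
\end{thm}

\subsection*{Approach via skew Howe duality}

The proofs in~\cite{CEFW}, like those of the two-block stable rules in~\cite{HTW}, use Howe duality on a polynomial ring.
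We use the duality on an exterior algebra~\cite{Howe}.
The dual modules are then finite-dimensional, so they have crystals for every value of $k$.

Several formulas outside the stable range were already known.
Modification rules~\cite{King} and resolutions by generalized Verma modules~\cite{EW} lead to alternating sums.
For $\GL_k$, the Littlewood--Richardson rule applies after a twist by a power of the determinant.
For all three groups, skew duality turns $b^\la_{\bmu}$ into a tensor product multiplicity (see also~\cite{GGL}), to which general rules such as Littelmann's~\cite{Li94} apply.
The work closest to ours is that of Kwon~\cite{Kwon}, who took this route for orthogonal and symplectic groups with $r=2$.
His rule holds for all highest weights and counts elements of his spinor model.
He matches those elements with pairs of Littlewood--Richardson tableaux when $\col_1(\la)\le\frac d2\min\{k_1,k_2\}$.
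What Theorem~\ref{intro:rule} adds is an explicit description, for all parameters, of which tableaux in the stable formula survive.

Descriptions of this kind are known for a different problem, namely restriction from a general linear group to $\Sp_{2k}$ or $\OO_k$.
They are due to Sundaram~\cite{Sundaram}, Lecouvey--Lenart~\cite{LL}, Jang--Kwon~\cite{JK}, and Frohmader~\cite{Frohmader}.
In the symplectic case our inner condition is Sundaram's.
For straight shapes, our outer condition plays the role of the flag conditions in~\cite{LL,JK,Frohmader}.

We borrow two ideas from this literature.
The first is to embed a highest weight crystal in the crystal of a generalized Verma module, which is done in~\cite{KwonLusztig,JKLusztig} by a separation algorithm on the spinor model.
We determine the image by an induction and a counting argument, without using the spinor model.
The second is to compare two flag conditions by means of the crystal commutor of~\cite{HK}.
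For $\Sp_{2k}$ this was proposed in~\cite{LL} and carried out in~\cite{KT,Azenhas}.
Finally, the shapes $\mu_i^\sharp$ are those of the first syzygies in the resolutions of~\cite{EW}.

\section{Preliminaries}

\subsection*{Shapes}

For $\GL_k$, a tableau, word, or content is always a pair, and operations on it are performed in each component.
Its columns are labeled $c^+$ and $c^-$, and ``the first $c$ columns'' means the first $c$ columns of both components.
For an even shape $\nu$, we write $\col_c(\nu)$ for the common length of columns $c^+$ and $c^-$.

Let $Z$ be the set of columns $\{1,2\}$, $\{1^+,1^-\}$, or $\{1\}$, according as $K=\OO_k$, $\GL_k$, or $\Sp_{2k}$.
Then $h(\la)$ is the number of boxes of $\la$ in the columns $Z$, and $d\cdot\#Z=2$.
The \emph{rank} of an even shape is $\rk\nu\coloneqq\col_1(\nu)/d$.
We put $b^\la_{\bmu}=0$ if $h(\la)>k$.

\subsection*{Littlewood--Richardson tableaux}

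All tableaux are semistandard and may be skew.
The \emph{column word} of a tableau lists its columns from left to right, each read from bottom to top.
The \emph{rectification} $\rect(T)$ is the insertion tableau of this word.
We use the ordered alphabet
\[
1<2<3<\cdots<\bar3<\bar2<\bar1.
\]
An unbarred word is \emph{LR} if each of its suffixes contains at least as many letters $p$ as letters $p+1$, for all $p$.
A barred word is \emph{reverse LR} if each of its prefixes contains at least as many letters $\bar p$ as letters $\overline{p+1}$.
The \emph{content} is the shape whose $p$th row records the number of letters $p$ (resp., $\bar p$).
A tableau is called LR or reverse LR if its column word is.

The LR words with content $\mu$ form one Knuth class, whose insertion tableau has shape $\mu$.
The same is true of the reverse LR words.
Hence $c^\rho_{\pi\mu}$ counts both the LR tableaux and the reverse LR tableaux of shape $\rho/\pi$ and content $\mu$; see~\cite[Ch.~5 and App.~A.1]{Fulton}.

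By Greene's theorem~\cite{Greene}, the height of the insertion shape of a word is the largest total length of $\#Z$ disjoint strictly decreasing subwords.
For $\GL_k$, one subword is taken from each component.

\subsection*{Skew Howe duality and seesaw reciprocity}

Fix $m\ge4$ so large that all shapes under discussion lie in the first $m$ columns, and let $\mathcal I$ be the set of labels of these columns.
We use the following Lie algebras, with weights written in a basis $(\delta_c)_{c\in\mathcal I}$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l|l|l}
K&\mathcal F_k&\g&\kk&\alpha_0\\ \hline
\OO_k&\bigwedge(\C^k\otimes\C^m)&\mathfrak{so}_{2m}&\mathfrak{gl}_m&-\delta_1-\delta_2\\
\GL_k&\bigwedge(\C^k\otimes\C^m\oplus(\C^k)^*\otimes\C^m)&\mathfrak{gl}_{2m}&\mathfrak{gl}_m\oplus\mathfrak{gl}_m&-\delta_{1^+}-\delta_{1^-}\\
\Sp_{2k}&\bigwedge(\C^{2k}\otimes\C^m)&\mathfrak{sp}_{2m}&\mathfrak{gl}_m&-2\delta_1
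\end{array}
\]
The simple roots $\alpha_i$ ($i\ne0$) of the Levi subalgebra $\kk$ are the differences $\delta_c-\delta_{c+1}$, taken in each component.
The remaining simple root of $\g$ is $\alpha_0$.
We have $\langle\delta_c,\alpha_0^\vee\rangle=-1$ for $c\in Z$, and $\langle\delta_c,\alpha_0^\vee\rangle=0$ otherwise.
For $C\subseteq\mathcal I$ and a shape $\la$, put
\[
\delta_C\coloneqq\sum_{c\in C}\delta_c,\qquad
\omega\coloneqq-\tfrac d2\,\delta_{\mathcal I},\qquad
\la'\coloneqq\sum_{c\in\mathcal I}\col_c(\la)\,\delta_c.
\]
Then $\langle\omega,\alpha_i^\vee\rangle=0$ for $i\neq0$, and
\begin{equation}\label{eq:pairing}
\langle k\omega+\la',\alpha_0^\vee\rangle=k-h(\la).
\end{equation}

Let $L(\Lambda)$ be the simple $\g$-module with highest weight $\Lambda$.
Skew Howe duality~\cite{Howe} states that
\begin{equation}\label{eq:Howe}
\mathcal F_k\cong\bigoplus_\la U^\la\otimes L(k\omega+\la')
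\end{equation}
as a module for $K_k\times\g$, where $\la$ runs over the shapes in $\widehat K_k$ lying in the first $m$ columns.
We have $\mathcal F_k\cong\bigotimes_i\mathcal F_{k_i}$ as a module for $M\times\g$.
Writing $[X:Y]$ for the multiplicity of $X$ in $Y$, we obtain
\begin{equation}\label{eq:seesaw}
b^\la_{\bmu}=\Big[L(k\omega+\la'):\bigotimes_{i=1}^rL(k_i\omega+\mu_i')\Big].
\end{equation}

Let $F(\ga)$ be the simple $\kk$-module with highest weight $\ga'$.
We suppress twists by multiples of the character $\omega$.
Littlewood--Richardson coefficients are invariant under transposition, so they also govern tensor products of the $F(\ga)$.

Let $\mathbb S^\ga$ be the Schur functor of shape $\ga$ applied to the defining representation of $K_k$; for $\GL_k$ this means $\mathbb S^{\ga^+}(\C^k)\otimes\mathbb S^{\ga^-}(\C^k)^*$.
The dual Cauchy identity gives $\mathcal F_k\cong\bigoplus_\ga\mathbb S^\ga\otimes F(\ga)$, and so
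\begin{equation}\label{eq:seesaw2}
[F(\ga):L(k\omega+\mu')]=[U^\mu:\mathbb S^\ga].
\end{equation}
Classically, $\mathbb S^\ga$ has one invariant up to scalars if $\ga$ is even of rank at most $k$, and none otherwise~\cite{GW}.
Thus
\begin{equation}\label{eq:rectangle}
L(n\omega)\cong\bigoplus_{\nu\text{ even},\ \rk\nu\le n}F(\nu)\qquad\text{as a $\kk$-module}.
\end{equation}

\subsection*{Crystals}

Let $B(\Lambda)$ be the crystal of $L(\Lambda)$, with highest element $u_\Lambda$; see~\cite{Kashiwara}.
On $x\otimes y$, the operator $\te_i$ acts on $x$ if $\varphi_i(x)\ge\varepsilon_i(y)$, and $\tf_i$ acts on $x$ if $\varphi_i(x)>\varepsilon_i(y)$.
Otherwise they act on $y$.
The constituents of $L(\Lambda_1)\otimes L(\Lambda_2)$ are indexed by the highest elements of $B(\Lambda_1)\otimes B(\Lambda_2)$.
These are the elements
\begin{equation}\label{eq:tensor}
u_{\Lambda_1}\otimes y\quad\text{with}\quad\varepsilon_i(y)\le\langle\Lambda_1,\alpha_i^\vee\rangle\text{ for all }i.
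\end{equation}
An element is \emph{$\kk$-highest} if $\varepsilon_i=0$ for all $i\ne0$.
Such elements of $B(\Lambda)$ index the $\kk$-constituents of $L(\Lambda)$.

An \emph{array} is a placement of letters in the columns $\mathcal I$, with no letter repeated in a column.
Every tableau determines an array.
The column word of an array is formed by reading each column in decreasing order, and its weight has one summand $\delta_c$ for each letter in column $c$.
If $C_p$ is the set of columns containing the letter $p$, we identify the array with the tensor product of the $C_p$, taken in increasing order of $p$.
The subsets of $\mathcal I$ form the $\kk$-crystal of $\bigwedge\C^{\mathcal I}$, so the arrays form a $\kk$-crystal.
We need two standard facts.
\begin{enumerate}[label=(A\arabic*)]
\item An array $x$ satisfies $\varepsilon_i(x)\le\langle\pi',\alpha_i^\vee\rangle$ for all $i\ne0$ if and only if it is the array of a tableau with inner shape $\pi$.
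\item For $i\ne0$, the operator $\te_i$ moves one letter one column to the left, and preserves the Knuth class of the column word.
\end{enumerate}
Both conditions in (A1) say that $\pi'+\sum_{p\le q}\delta_{C_p}$ is $\kk$-dominant for every $q$.
Fact (A2) is the crystal form of the dual RSK correspondence~\cite{vL}.

It follows that the $\kk$-highest arrays are the tableaux of straight shape.
The $\kk$-highest array in the component of $x$ is the insertion tableau of its column word, whose shape we denote by $\sh(x)$.
Two arrays lie in the same component exactly when their column words are Knuth equivalent.
In particular, the reverse LR arrays with content $\mu$ form one component $\mathcal B_\mu$, which is the crystal of $F(\mu)$.

Let $a_\nu$ be the tableau of shape $\nu$ whose $p$th row is filled with $p$.
For an array or tableau $a$, let $a_{\le p}$ be the part formed by the letters $1,\dots,p$, and let $z(a)$ be the number of letters in the columns $Z$.

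\begin{lemma}\label{lemma:rectangle}
As a $\kk$-crystal, $B(n\omega)$ can be identified with the set of LR arrays $a$ whose content is even of rank at most $n$, in such a way that $a$ has $\g$-weight $n\omega+\wt(a)$ and
\begin{equation}\label{eq:eps0}
\varepsilon_0(a)=\max_{j\ge0}\,\{z(a_{\le dj})-j\}.
\end{equation}
We have $\varepsilon_0(a_\nu)=\rk\nu$.
If $\nu\ne0$, then the content of $\te_0a_\nu$ is obtained from $\nu$ by removing a total of two boxes from its last $d$ rows.
\end{lemma}

\begin{proof}
We realize $B(n\omega)$ as the set of Lakshmibai--Seshadri (LS) paths of shape $n\omega$, which is generated from the straight path by the root operators~\cite{Li94,Li95,Similarity}.
To an array $C_1\otimes\cdots\otimes C_{dn}$ attach the path with successive steps $\omega/d+\delta_{C_p}$.
The possible steps are the vectors with all coordinates $\pm\frac12$, and the Weyl group permutes them.
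A step pairs with $\alpha_i^\vee$ to give $0$ or $\pm1$, except that it gives $\pm\frac12$ when $d=2$ and $i=0$.
Hence the root operators reflect whole steps, and for $i\ne0$ they agree with the crystal operators on arrays.
The empty array gives the straight path.
Thus $B(n\omega)$ is a union of components of arrays.

Let $\nu$ be even of rank at most $n$.
The path of $a_\nu$ consists of the $n$ segments $\tau_j=\omega+d\,\delta_{C_{dj}}$.
In the list $\omega,\tau_n,\dots,\tau_1$, each term is obtained from the previous one by a possibly empty sequence of reflections, each of which subtracts a positive root.
These roots have the form $-\delta_c-\delta_{c+1}$, $-\delta_{c^+}-\delta_{c^-}$, or $-2\delta_c$.
So the directions $n\tau_1,\dots,n\tau_n$ lie in the orbit of $n\omega$ and decrease weakly in the Bruhat order.
The path turns only at times in $\frac1n\mathbb Z$, where the integrality condition for LS paths holds automatically.
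Therefore $a_\nu\in B(n\omega)$.
By~\eqref{eq:rectangle}, the components of the $a_\nu$ exhaust $B(n\omega)$.

After $p$ steps, the path of $a$ pairs with $\alpha_0^\vee$ to give $p/d-z(a_{\le p})$.
For an LS path the minimum of this function is the integer $-\varepsilon_0(a)$, so it is attained at a multiple of $d$.
This proves~\eqref{eq:eps0}.
For $a_\nu$, the function falls by $1/d$ at each of the first $d\rk\nu$ steps, and rises afterwards.
So $\varepsilon_0(a_\nu)=\rk\nu$, and $\te_0$ reflects the last $d$ falling steps.
This removes $Z$ from each of the last $d$ nonempty sets $C_p$.
\end{proof}

\section{Branching rule from $K$ to $M$}

This section contains the precise form of Theorem~\ref{intro:rule} and its proof.

\begin{dfn}[Layers and their levels]\label{def:levels}
A \emph{layer} of shape $\rho/\pi$ is a tableau $T$ of that shape whose unbarred entries form an LR tableau with even content $\nu$, and whose barred entries form a reverse LR tableau.
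Its \emph{inner level} and \emph{outer level} are
\begin{align*}
\inn(T)&\coloneqq\max_{j\ge0}\,\big\{h(\pi\cup T_{\le dj})-j\big\},\\
\out(T)&\coloneqq\max_{c\ge1}\,\big\{h(\mu^{(c)})+\col_c(\nu)/d\big\}.
\end{align*}
Here $\pi\cup T_{\le dj}$ is the shape formed by $\pi$ and the boxes with entries $1,\dots,dj$.
The shape $\mu^{(c)}$ is the content of the barred entries in the first $c$ columns of $\rect(T)$.
\end{dfn}

Knuth equivalence survives restriction to an interval of the alphabet.
So $\rect(T)$ is a layer with the same contents as $T$, and each $\mu^{(c)}$ is indeed a shape.
An LR tableau with even content is a layer without barred entries, so it has an inner level.

\begin{thm}[cf.~Theorem~\ref{intro:rule}]\label{thm:rule}
Let $\bmu\in\widehat M$, and let $\la$ be any shape.
Then $b^\la_{\bmu}$ is the number of sequences of layers $(T_2,\dots,T_r)$ with the following properties:
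\begin{enumerate}[label=\textup{(\roman*)}]
\item $T_i$ has barred content $\mu_i$ and shape $\la_i/\la_{i-1}$, for some chain $\mu_1=\la_1\subseteq\cdots\subseteq\la_r=\la$;
\item $\inn(T_i)\le k_1+\dots+k_{i-1}$ and $\out(T_i)\le k_i$, for all $2\le i\le r$.
\end{enumerate}
\end{thm}

Exactly $c^\la_{\bmu\bnu}$ sequences satisfy (i) and have unbarred contents $\bnu$.
So omitting (ii) gives the stable sum~\eqref{eq:stable}.
We give two examples before the proof.

\begin{ex}
Let $K=\OO_k$ and $r=2$, with $\la=(4,2)$ and $\mu_1=\mu_2=(2)$, so that $k_1,k_2\ge2$.
There are three layers:
\ytableausetup{centertableaux,boxsize=1.25em}
\begin{center}
\begin{tabular}{cccc}
$T$&\ytableaushort{\none\none11,{\bar1}{\bar1}}&\ytableaushort{\none\none1{\bar1},1{\bar1}}&\ytableaushort{\none\none{\bar1}{\bar1},11}\\[4ex]
$\rect(T)$&\ytableaushort{11,{\bar1}{\bar1}}&\ytableaushort{11{\bar1},{\bar1}}&\ytableaushort{11{\bar1}{\bar1}}\\[3ex]
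$(\inn(T),\out(T))$&$(2,3)$&$(2,2)$&$(3,2)$
\end{tabular}
\end{center}
Hence $b^\la_{\bmu}$ is $1$ if $k_1=k_2=2$, is $2$ if exactly one $k_i$ equals $2$, and takes the stable value $3$ otherwise.
\end{ex}

\begin{ex}
Let $K=\GL_4$ and $k_1=k_2=2$, with $\la^\pm=(2,1)$ and $\mu_1^\pm=\mu_2^\pm=(1)$.
Each component of a layer consists of two separate boxes, filled with $1$ and $\bar1$ in either order.
Thus $s^\la_{\bmu}=4$.
If both first columns contain $1$, then $\inn(T)=3$.
If both contain $\bar1$, then $\out(T)=3$.
The other two layers have both levels equal to $2$, so $b^\la_{\bmu}=2$.
As a check, twisting by $\det^2$ gives $b^\la_{\bmu}=c^{(4,3,1)}_{(3,1),(3,1)}=2$.
\end{ex}

In the next four lemmas, $k$ is any positive integer, $\mu\in\widehat K_k$, and $\Lambda=k\omega+\mu'$.
We write the array of a layer as $T=a\otimes t$, where $a$ is the unbarred part and $t$ the barred part.
If $T$ has inner shape $\pi$ and $a\in B(n\omega)$, then~\eqref{eq:eps0} reads
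\begin{equation}\label{eq:in}
\inn(T)=h(\pi)+\varepsilon_0(a).
\end{equation}

\begin{lemma}\label{lemma:restriction}
The multiplicity $[F(\ga):L(\Lambda)]$ is the number of LR tableaux $S$ of shape $\ga/\mu$ with even content and $\inn(S)\le k$.
\end{lemma}

\begin{proof}
For large $n$, we count the highest elements of weight $(k+n)\omega+\ga'$ in two isomorphic crystals, using~\eqref{eq:tensor}.
In $B(n\omega)\otimes B(\Lambda)$ the condition for $i=0$ is vacuous, so their number is $[F(\ga):L(\Lambda)]$.
In $B(\Lambda)\otimes B(n\omega)$ they have the form $u_\Lambda\otimes a$.
By (A1) and Lemma~\ref{lemma:rectangle}, the conditions for $i\ne0$ say that $a$ is an LR tableau $S$ of shape $\ga/\mu$ with even content.
By~\eqref{eq:pairing} and~\eqref{eq:in}, the condition for $i=0$ says that $\inn(S)\le k$.
\end{proof}

\begin{lemma}\label{lemma:embedding}
For large $n$ there is an injection $\iota:B(\Lambda)\to B(n\omega)\otimes\mathcal B_\mu$ which commutes with $\te_i$ and $\tf_i$ for $i\ne0$, and has the following properties.
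If $\iota(y)=a\otimes t$, then $y$ has weight $k\omega$ plus the weight of the array $a\otimes t$, and $\varepsilon_0(y)=\varepsilon_0(a)$.
If moreover $\varepsilon_0(y)>0$, then $\iota(\te_0y)=\te_0a\otimes t$.
\end{lemma}

\begin{proof}
Put $u=u_{n\omega}$.
The map $y\mapsto y\otimes u$ commutes with every $\te_i$, and with $\tf_i$ for $i\ne0$.
It therefore takes values in the component of $u_\Lambda\otimes u$.
That component is isomorphic to the component of $u\otimes u_\Lambda$ in $B(n\omega)\otimes B(\Lambda)$.
Let $\iota$ be the composite map.

Each $\iota(y)$ is obtained from $u\otimes u_\Lambda$ by lowering operators, of which at most $D$ are $\tf_0$.
Here $D$ depends only on $\Lambda$.
Take $n>2D$.
At each stage, the weight of the left factor pairs with $\alpha_0^\vee$ to give at least $n-2D$, so the left factor has $\varphi_0>0$.
Every element in the $\kk$-component of $u_\Lambda$ has $\varepsilon_0=0$, because of its weight.
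By induction, $\tf_0$ always acts on the left factor, and the right factor stays in this $\kk$-component.
We identify that component with $\mathcal B_\mu$.
The assertion on weights is now clear.
The other assertions hold because $\iota$ commutes with $\te_0$ and $\varepsilon_0(t)=0$.
\end{proof}

The main task is to find the image of $\iota$.
We first compare the two levels.

\begin{lemma}\label{lemma:switch}
There is an injection $T\mapsto S$ from the layers of straight shape $\ga$ with barred content $\mu$ to the LR tableaux of shape $\ga/\mu$ with even content, such that $\inn(S)\le\out(T)$.
\end{lemma}

\begin{proof}
Such a layer has the form $T=a_\nu\otimes t$.
Write $a_\nu=R_1\otimes\cdots\otimes R_N$, where $N=d\rk\nu$ and $R_p$ is the set of columns meeting row $p$ of $\nu$.
We claim that
\begin{equation}\label{eq:Greene}
h\big(\sh(R_1\otimes\cdots\otimes R_{dj}\otimes t)\big)\le\out(T)+j\qquad(0\le j\le\rk\nu).
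\end{equation}
Take $\#Z$ disjoint decreasing subwords of the column word of this array, as in Greene's theorem.
Let $c$ be the largest index of a column from which they use a barred letter, with $c=1$ if they use none.
The barred letters in the first $c$ columns form a reverse LR word, with insertion shape $\mu^{(c)}$.
So the subwords contain at most $h(\mu^{(c)})$ barred letters.

In a decreasing subword the barred letters come first.
Hence one of the subwords takes all its unbarred letters from columns of index at least $c$, and so has at most $\col_c(\nu)$ of them.
Also, each subword has at most $dj$ unbarred letters.
The total number of unbarred letters is thus at most $\col_c(\nu)+j$ if $d=1$, and at most $\min\{\col_c(\nu),2j\}$ if $d=2$.
In both cases it is at most $\col_c(\nu)/d+j$, which proves~\eqref{eq:Greene}.

For an array $x$, form $x^*$ by reversing the order of the tensor factors and replacing each column index $c$ by $m+1-c$.
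This reverses both the column word and the order of its alphabet.
Hence $*$ preserves $\sh$ and permutes components~\cite[App.~A.1]{Fulton}.

Each $R_p$ is $\kk$-highest.
So $R_1\otimes\cdots\otimes R_p$ and $R_p\otimes\cdots\otimes R_1$ are $\kk$-highest of the same weight, and they correspond under an isomorphism of components.
Replacing one by the other in a tensor product therefore affects neither $\sh$ nor the property of being $\kk$-highest.
In particular, $x=R_N\otimes\cdots\otimes R_1\otimes t$ is $\kk$-highest of shape $\ga$.

Let $v\otimes S$ be the $\kk$-highest array in the component of
\[
x^*=t^*\otimes(R_1^*\otimes\cdots\otimes R_N^*).
\]
Then $v$ is the $\kk$-highest element of $\mathcal B_\mu^*$, which has shape $\mu$ and does not depend on $T$.
By (A1), $S$ is a tableau of shape $\ga/\mu$ in letters which we call $1,\dots,N$.
Its content and its rectified shape both equal $\nu$, so it is LR.
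For fixed $\nu$, different $t$ give arrays $x$ in different components, and hence give different $S$.
So the map is injective.

Crystal operators preserve the component of any block of consecutive tensor factors.
Therefore
\[
\mu\cup S_{\le dj}=\sh(t^*\otimes R_1^*\otimes\cdots\otimes R_{dj}^*)=\sh(R_1\otimes\cdots\otimes R_{dj}\otimes t)
\]
for $0\le j\le\rk\nu$.
Larger values of $j$ do not affect $\inn(S)$, so~\eqref{eq:Greene} gives $\inn(S)\le\out(T)$.
\end{proof}

\begin{lemma}\label{lemma:image}
The $\kk$-highest elements in the image of $\iota$ are exactly the layers $T$ of straight shape with barred content $\mu$ and $\out(T)\le k$.
\end{lemma}

\begin{proof}
Let $T=\iota(y)$ be $\kk$-highest.
By (A1), it is a layer $a_\nu\otimes t$ of some straight shape $\ga$.
We show that $\out(T)\le k$ by induction on the size of $\nu$.
If $\nu=0$, then $\out(T)=h(\mu)\le k$.
Otherwise put $\ell=\rk\nu$, and let $c_0$ be the length of the last row of $\nu$.
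We bound the term of $\out(T)$ indexed by $c$, in two cases.

Suppose that $c\le c_0$.
By Lemmas~\ref{lemma:rectangle} and~\ref{lemma:embedding} and by~\eqref{eq:pairing},
\[
0\le\varphi_0(y)=\varepsilon_0(y)+\langle k\omega+\ga',\alpha_0^\vee\rangle=\ell+k-h(\ga).
\]
In the first $c_0$ columns of $T$, the unbarred entries fill exactly the top $d\ell$ rows.
The barred entries below them form a reverse LR tableau of straight shape, and that shape must be its content $\mu^{(c_0)}$.
Since $\nu$ is even, these columns include $Z$.
So $h(\mu^{(c_0)})=h(\ga)-2\ell$, and
\[
h(\mu^{(c)})+\col_c(\nu)/d\le h(\mu^{(c_0)})+\ell=h(\ga)-\ell\le k.
\]

Suppose that $c>c_0$.
The array $\te_0a_\nu\otimes t=\iota(\te_0y)$ lies in the image.
So does the $\kk$-highest array $T'=a_\eta\otimes t'$ in its component.
By Lemma~\ref{lemma:rectangle}, $\eta$ is smaller than $\nu$ and $\col_c(\eta)=\col_c(\nu)$.
By (A2), $t'$ is obtained from $t$ by moving letters to the left, so the content of its first $c$ columns contains $\mu^{(c)}$.
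Hence the $c$th term of $\out(T)$ is at most the $c$th term of $\out(T')$, which is at most $k$ by induction.

This proves one inclusion.
For each $\ga$, it follows that
\begin{align*}
[F(\ga):L(\Lambda)]&\le\#\{\text{layers $T$ of shape $\ga$ with barred content $\mu$ and $\out(T)\le k$}\}\\
&\le\#\{\text{LR tableaux $S$ of shape $\ga/\mu$ with even content and $\inn(S)\le k$}\}\\
&=[F(\ga):L(\Lambda)],
\end{align*}
by Lemmas~\ref{lemma:switch} and~\ref{lemma:restriction}.
So the first inequality is an equality, which gives the other inclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
First let $r=2$, and let $\iota$ be the embedding for $\Lambda=k_2\omega+\mu_2'$.
By~\eqref{eq:seesaw} and~\eqref{eq:tensor}, $b^\la_{\bmu}$ is the number of $y\in B(\Lambda)$ of weight $k_2\omega+\la'-\mu_1'$ such that
\[
\varepsilon_i(y)\le\langle\mu_1',\alpha_i^\vee\rangle\quad(i\ne0),\qquad\varepsilon_0(y)\le k_1-h(\mu_1).
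\]
This includes the case $h(\la)>k$, in which $k\omega+\la'$ is not dominant and there is no such $y$.

By (A1), the weight condition and the inequalities for $i\neq0$ say that $\iota(y)$ is a layer $T$ of shape $\la/\mu_1$.
Its barred content is $\mu_2$.
By~\eqref{eq:in}, the last inequality says that $\inn(T)\le k_1$.
The image of $\iota$ is a union of $\kk$-components, so a layer lies in it if and only if its rectification does.
For a layer with barred content $\mu_2$, Lemma~\ref{lemma:image} shows that this means $\out(T)\le k_2$.
This proves the theorem for $r=2$.

For general $r$, restrict from $K_{k_1+\dots+k_i}$ to $K_{k_1+\dots+k_{i-1}}\times K_{k_i}$ for $i=r,\dots,2$, and apply the case $r=2$ at each step.
The requirement $\la_{i-1}\in\widehat K_{k_1+\dots+k_{i-1}}$ is already contained in (ii), because $h(\la_{i-1})\le\inn(T_i)$.
\end{proof}

\section{The exact stable range}

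We now prove Theorem~\ref{intro:range}.
Fix $\la$ and $\bmu$, and let $\bmu[i,\ga]$ be the tuple $\bmu$ with $\mu_i$ replaced by $\ga$.
Put
\[
q_i(\ga)\coloneqq\sum_{\bnu}c^\la_{\bmu[i,\ga]\,\bnu},
\]
where $\bnu$ now runs over the $(r-2)$-tuples of even shapes.
Let $\mathcal E(\ga/\mu)$ be the set of LR tableaux of shape $\ga/\mu$ with even content.
Define
\begin{equation}\label{eq:kappa}
\kappa_i(\la,\bmu)\coloneqq\max\{\inn(S):S\in\mathcal E(\ga/\mu_i)\text{ for some $\ga$ with }q_i(\ga)>0\},
\end{equation}
where $\max\varnothing=0$.
The following theorem also bounds the error in the stable formula.

\begin{thm}[cf.~Theorem~\ref{intro:range}(a)]\label{thm:defect}
Let $\bmu\in\widehat M$, let $\la$ be any shape, and put
\[
D_i\coloneqq\sum_\ga q_i(\ga)\cdot\#\{S\in\mathcal E(\ga/\mu_i):\inn(S)>k_i\}.
\]
Then
\[
\max_iD_i\le s^\la_{\bmu}-b^\la_{\bmu}\le D_1+\dots+D_r.
\]
In particular, $b^\la_{\bmu}=s^\la_{\bmu}$ if and only if $k_i\ge\kappa_i(\la,\bmu)$ for all $i$.
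\end{thm}

\begin{proof}
Write $\g=\pp_-\oplus\kk\oplus\pp_+$, where $\pp_+$ contains the root space of $\alpha_0$.
As a $\kk$-module, the abelian subalgebra $\pp_-$ is $\bigwedge^2\C^m$, $\C^m\otimes\C^m$, or $S^2\C^m$.
Its symmetric algebra is therefore $A\cong\bigoplus_{\nu\text{ even}}F(\nu)$; see~\cite[\S\S5.6--5.7]{GW}.

Let $L_i=L(k_i\omega+\mu_i')$, and let $N_i\cong A\otimes F(\mu_i)$ be the generalized Verma module with the same highest weight.
Let $Q_i$ be the kernel of $N_i\to L_i$.
By Lemma~\ref{lemma:restriction},
\begin{equation}\label{eq:kernel}
[F(\ga):Q_i]=\#\{S\in\mathcal E(\ga/\mu_i):\inn(S)>k_i\}.
\end{equation}

Consider the right exact functor $H(X)=X/\pp_-X$ from $\g$-modules to $\kk$-modules.
It takes $L(k\omega+\la')$ to $F(\la)$.
So~\eqref{eq:seesaw} gives $b^\la_{\bmu}=[F(\la):H(\bigotimes_iL_i)]$.
For any $\g$-module $X$, the tensor identity shows that $X\otimes N_j$ is induced from the $(\kk\oplus\pp_+)$-module $X\otimes F(\mu_j)$.
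Hence
\begin{equation}\label{eq:free}
H(X\otimes N_j)\cong X\otimes F(\mu_j),\quad\text{naturally in $X$}.
\end{equation}
It follows that $s^\la_{\bmu}=[F(\la):H(\bigotimes_iN_i)]$.

By right exactness, the kernel of the surjection $H(\bigotimes_iN_i)\to H(\bigotimes_iL_i)$ is the sum of the images of the modules
\[
H\Big(Q_i\otimes\bigotimes_{j\ne i}N_j\Big)\cong Q_i\otimes A^{\otimes(r-2)}\otimes\bigotimes_{j\ne i}F(\mu_j)\qquad(1\le i\le r).
\]
Each of these maps injectively, by~\eqref{eq:free} and because $r\ge2$.
By~\eqref{eq:kernel}, the $i$th one contains $F(\la)$ exactly $D_i$ times.
Both inequalities follow.
\end{proof}

\begin{lemma}\label{lemma:sharp}
If some $S\in\mathcal E(\ga/\mu_i)$ has $\inn(S)>k_i$, then $\ga\supseteq\mu_i^\sharp$.
Such an $S$ exists for $\ga=\mu_i^\sharp$.
\end{lemma}

\begin{proof}
Put $g=k_i+1-h(\mu_i)$.
If $\inn(S)>k_i$, then $z(S_{\le dj})\ge j+g$ for some $j$.
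Each column of $S_{\le dj}$ has at most $dj$ boxes.
If $d=1$, both columns in $Z$ must therefore contain at least $g$ boxes of $S$.
If $d=2$, then $2j\ge j+g$, so the first column contains at least $j+g\ge2g$ boxes of $S$.
Thus $\ga\supseteq\mu_i^\sharp$.

Conversely, fill each column of $\mu_i^\sharp/\mu_i$ with $1,\dots,dg$.
This is an LR tableau with even content.
Taking $j=g$ shows that its inner level is at least $h(\mu_i)+g=k_i+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:range}]
Part (a) is contained in Theorem~\ref{thm:defect}.

(b) If $q_i(\ga)>0$, then $\ga\subseteq\la$.
So Lemma~\ref{lemma:sharp} gives $D_i=0$ whenever $\mu_i^\sharp\not\subseteq\la$.

(c) Put $\sigma_i=\mu_i^\sharp+\sum_{j\ne i}\mu_j$.
For $\la=\sigma_i$ we have $q_i(\mu_i^\sharp)>0$, so $D_i>0$ by Lemma~\ref{lemma:sharp}.
Hence equality fails for some $\la\in\widehat K$ if $h(\sigma_i)\le k$.

Conversely, suppose that equality fails for $\la\in\widehat K$.
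Then $c^\la_{\bmu[i,\ga]\,\bnu}>0$ for some $i$, some $\bnu$, and some $\ga\supseteq\mu_i^\sharp$.
So $\la$ is dominated by the shape $\sigma=\ga+\sum_{j\ne i}\mu_j+\sum_j\nu_j$, which contains $\sigma_i$.
Transposition reverses the dominance order, and thus $k\ge h(\la)\ge h(\sigma)\ge h(\sigma_i)$.

(d) Each $\mu_i^\sharp$ contains a nonempty even shape, and has height $2k_i+2-h(\mu_i)\ge k_i+2$.
So the condition is sufficient, by (b).

For the converse, note that $b^\la_{\bmu}$ and $s^\la_{\bmu}$ do not change when the blocks are permuted.
We may thus suppose that $k_1+2\le h(\la)\le k$ and that $\la$ contains a nonempty even shape.
First let $r=2$.
By Theorem~\ref{thm:defect}, it suffices to find $(\mu_1,\mu_2)\in\widehat M$ and $S\in\mathcal E(\ga/\mu_1)$ with $\inn(S)>k_1$ and $c^\la_{\ga\mu_2}>0$.

For $\Sp_{2k}$, let $\mu_1$ consist of the top $k_1$ rows of $\la$.
For $\GL_k$, let $\mu_1$ consist of top rows of $\la^+$ and $\la^-$, with $k_1$ rows in all, omitting at least one row of each.
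In both cases $\ga=\mu_1^\sharp$ is contained in $\la$, and Lemma~\ref{lemma:sharp} provides $S$.
The diagram $\la/\ga$ has at most $k_2$ nonempty rows.
So any $\mu_2$ with $c^\la_{\ga\mu_2}>0$ lies in $\widehat K_{k_2}$.

For $\OO_k$, put $p=\col_1(\la)$ and $q=\col_2(\la)\ge1$, and set
\[
q_0=\min\{q-1,\lfloor k_1/2\rfloor\},\qquad p_0=k_1-q_0.
\]
Either $q_0=q-1$, or else $q_0\le q-2$ and $p_0\le q_0+1$.
In both cases
\[
q_0\le p_0\le p-1\qquad\text{and}\qquad q-q_0-1\le p-p_0.
\]
Let $\mu_1$ consist of the top $q_0$ rows of $\la$, followed by $p_0-q_0$ rows of length one.
Then $h(\mu_1)=k_1$.
Let $w\ge2$ be the length of row $q_0+1$ of $\la$, rounded down to an even number.
Form $\ga\subseteq\la$ by adding one box to each of the first $w$ columns of $\mu_1$.
Filling these boxes with $1$ gives $S\in\mathcal E(\ga/\mu_1)$ with $\inn(S)=k_1+1$.

Now number each column of $\la/\ga$ by $1,2,\dots$ from the top.
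This is an LR tableau, whose content $\mu_2$ has the same column lengths as $\la/\ga$, up to order.
The first column of $\la/\ga$ has length less than $p-p_0$.
Column $w+1$ has length at most $q-q_0$, and every other column has length at most $q-q_0-1$.
Hence $h(\mu_2)\le(p-p_0)+(q-q_0)\le k_2$, as required.

For $r>2$, we have
\[
b^\la_{\bmu}=\sum_{\rho\in\widehat K_{k-k_1}}b^\la_{(\mu_1,\rho)}\,b^\rho_{(\mu_2,\dots,\mu_r)},\qquad
s^\la_{\bmu}=\sum_\rho s^\la_{(\mu_1,\rho)}\,s^\rho_{(\mu_2,\dots,\mu_r)},
\]
and each factor $b$ is at most the corresponding factor $s$.
By the case $r=2$, we can choose $\mu_1$ and $\rho\in\widehat K_{k-k_1}$ with $b^\la_{(\mu_1,\rho)}<s^\la_{(\mu_1,\rho)}$.
If $(\mu_2,\dots,\mu_r)$ labels any constituent of $U^\rho$, then $b^\la_{\bmu}<s^\la_{\bmu}$.
\end{proof}

\section{Special cases of the branching rule}

The stable rule~\cite[Thm.~1.1]{CEFW} is contained in Theorem~\ref{intro:range}(d).
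Part (b) gives a larger range, which depends on $\bmu$.
Below, $\ell(\cdot)=\col_1(\cdot)$ denotes the length of a partition.

\begin{cor}
We have $b^\la_{\bmu}=s^\la_{\bmu}$ if the following inequality holds for every $i$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for $K=\OO_k$, \ $\min\{\col_1(\la)+\col_2(\mu_i),\ \col_2(\la)+\col_1(\mu_i)\}\le k_i$;
\item for $K=\GL_k$, \ $\min\{\ell(\la^+)+\ell(\mu_i^-),\ \ell(\la^-)+\ell(\mu_i^+)\}\le k_i$;
\item for $K=\Sp_{2k}$, \ $\ell(\la)+\ell(\mu_i)\le2k_i+1$.
\end{enumerate}
\end{cor}

\begin{proof}
Each inequality says that some column in $Z$ is shorter in $\la$ than in $\mu_i^\sharp$.
\end{proof}

In the spherical case $\bmu=\bm0$, this roughly doubles the lengths allowed in~\cite{CEFW}.

\begin{cor}
We have $b^\la_{\bm0}=s^\la_{\bm0}$ for every $\la\in\widehat K$ if and only if either $r=2$ and $|k_1-k_2|\le1$, or $r=k=3$.
\end{cor}

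\begin{proof}
If $\mu_i=0$, then $h(\mu_i^\sharp)=2k_i+2$.
So the condition in Theorem~\ref{intro:range}(c) is $k\le2\min_ik_i+1$.
\end{proof}

At the other extreme, we recover the rule for a block of size one.

\begin{cor}\label{cor:one}
Let $(k_1,k_2)=(k-1,1)$, let $\la\in\widehat K$, and let $(\pi,\mu)\in\widehat M$.
Then
\[
b^\la_{(\pi,\mu)}=\sum_{\nu\textup{ even},\ \rk\nu\le1}c^\la_{\pi,\,\nu+\mu}.
\]
\end{cor}

\begin{proof}
Every layer $T$ of shape $\la/\pi$ has $\inn(T)\le\max\{h(\pi),h(\la)-1\}\le k-1$.
The condition $\out(T)\le1$ says that $\rk\nu\le1$ and that no barred entry of $\rect(T)$ lies in a column meeting $\nu$.
For each such $\nu$ this determines $\rect(T)$, which has shape $\nu+\mu$.
Exactly $c^\la_{\pi,\nu+\mu}$ tableaux of shape $\la/\pi$ have this rectification.
\end{proof}

For the three families of groups, Corollary~\ref{cor:one} gives the three rules by strips and double strips which are iterated in~\cite[\S4]{CEFW}.
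Thus Theorem~\ref{thm:rule} also contains the tableau rule~\cite[Thm.~1.2]{CEFW} for the principal series.

Lemma~\ref{lemma:restriction} and~\eqref{eq:seesaw2} give a restriction rule from general linear groups as well.
For $\Sp_{2k}$ it is Sundaram's rule~\cite{Sundaram}.
For $\OO_k$ it is the following counterpart of the rules in~\cite{JK,Frohmader}, with the roles of $\mu$ and the even partition exchanged.

\begin{cor}
Let $\mu\in\widehat{\OO}_k$.
The multiplicity of $U^\mu$ in $\mathbb S^\ga(\C^k)$ is the number of LR tableaux $S$ of shape $\ga/\mu$ whose content has even rows, such that for every $j\ge0$ the first two columns of $\mu\cup S_{\le j}$ contain at most $k+j$ boxes.
\end{cor}

\begin{rem}
By Theorem~\ref{intro:range}(a), the validity of the stable formula is decided one block at a time.
The multiplicity itself is not.
That is, $b^\la_{\bmu}$ cannot always be written as $\#\{x:f_i(x)\le k_i\text{ for all }i\}$, with a set of objects $x$ and functions $f_i$ depending only on $\la$ and $\bmu$.
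This explains why sums of block sizes appear in Theorem~\ref{thm:rule}.

To see this, take $K=\Sp_{2k}$, $r=4$, $\la=(1^6)$, and all $\mu_i=(1)$.
Here~\eqref{eq:seesaw} can be used with $m=1$, so that $\g=\mathfrak{sl}_2$.
It shows that $b^\la_{\bmu}$ is the multiplicity of the highest weight $k-6$ in the tensor product of the modules with highest weights $k_i-1$.
For $k\ge6$ this equals $\#\{i:k_i\ge2\}-1$.
So three objects would be counted when all $k_i=2$.
Lowering any one $k_i$ to $1$ would remove one of them, and lowering any two would remove two.
The four blocks would then remove four different objects, which is impossible.
\end{rem}

\end{document}
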